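\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand\Rb{\mathbb{R}}
\newcommand\Cb{\mathbb{C}}
\newcommand\CH{\mathcal{H}}
\newcommand\CK{\mathcal{K}}
\newcommand\Cla{\mathcal{A}}
\newcommand\Clb{\mathcal{B}}
\newcommand\Clc{\mathcal{C}}
\newcommand\Clm{\mathcal{M}}
\newcommand\Cln{\mathcal{N}}
\newcommand\Clw{\mathcal{W}}
\newcommand\sa{\mathrm{sa}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Binary unitary preservers of C$^*$-algebras]{A short classification of binary $\Rb$-linear unitary preservers of C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

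\begin{abstract}
We give a short proof of the theorem of Cui, Wu and Yuan that a binary $\Rb$-linear unitary preserver, on a unital C$^*$-algebra without two-dimensional irreducible representations, is built from two Jordan $*$-homomorphisms with commuting ranges and a central weight. We dilate the preserver to a Jordan $*$-homomorphism into $2\times2$ operator matrices and show that every matrix in the generated algebra has equal diagonal entries. This produces the weight in one step, with no case analysis by type. The accompanying theorem on pairs of Jordan $*$-homomorphisms receives an elementary proof.
\end{abstract}

\maketitle

\section{Introduction}

A map between unital C$^*$-algebras is a unitary preserver if it sends unitaries to unitaries. The unital $\Cb$-linear ones are well understood. Marcus \cite{Mar} showed that on $M_n(\Cb)$ they are the $*$-automorphisms and $*$-anti-automorphisms, and Russo and Dye \cite{RD} showed that in general they are the Jordan $*$-homomorphisms. Over the real field there are further examples, as Wei \cite{Wei} found for the orthogonal groups in dimensions $2$, $4$ and $8$.

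Cui, Wu and Yuan \cite{CWY} recently developed a structure theory for unital $\Rb$-linear unitary preservers $\varphi:\Clc\to\Clb(\CH)$, where $\Clc$ is a unital C$^*$-algebra and $\CH$ is a complex Hilbert space. They write
\begin{align*}
 \varphi(H+iK)=\alpha(H)+i\beta_1(H)+iJ\bigl(\alpha(K)+i\beta_2(K)\bigr),\qquad H,K\in\Clc_{\sa},
\end{align*}
and call $\varphi$ binary if it has no summand of Jordan type and $\beta_1=\beta_2=\beta$. Their main theorem \cite[Theorem 5.14]{CWY} says that, if $\Clc$ has no two-dimensional irreducible representation, then a binary preserver has a unique expression
\begin{align*}
 \alpha=T\phi_1+(I-T)\phi_2,\qquad \beta=\sqrt{T(I-T)}\,(\phi_1-\phi_2),
\end{align*}
with Jordan $*$-homomorphisms $\phi_1,\phi_2$ whose ranges commute. They first construct $\phi_1$ and $\phi_2$ and prove that these maps are normal on $\Clc^{**}$. They then decompose $\Clc^{**}$ by type, construct $T$ by three different arguments on abelian, matricial and mixed pieces, and patch the results. An auxiliary theorem on pairs of Jordan $*$-homomorphisms \cite[Theorem 5.3]{CWY} takes a further type decomposition and Goldstein's theorem on orthogonal forms \cite{Gol}.

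The aim of this paper is to prove the same classification more simply. We find $T$ first, by one argument valid for all domains under consideration, and $\phi_1,\phi_2$ then appear on diagonalizing a $2\times2$ matrix. The three constructions, the patching, the normality argument and Goldstein's theorem all drop out. Type theory serves only to choose three projections. Beyond textbook facts \cite{KR}, we rely on two published theorems, both also used in \cite{CWY}: the Mackey--Gleason theorem of Bunce and Wright and St{\o}rmer's decomposition of Jordan $*$-homomorphisms. No result of \cite{CWY} is assumed. We do not revisit their separate classifications for abelian domains and for matrix algebras.

The paper is arranged as follows. In Section 2, we derive the general form of a preserver \cite[Theorem 2.6]{CWY} from the first terms of the power series of $\varphi(e^{itH})$ (see Theorem \ref{thm:structure}). Differentiating along this curve is the method of \cite[Lemma 2.4]{CWY}; going one order further gives the commutation relations as well.

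In Section 3, we prove the classification (see Theorem \ref{thm:main}). The idea of building a $2\times2$ Jordan dilation with the Mackey--Gleason theorem comes from \cite[Lemmas 5.4 and 5.5]{CWY}. The new step is Lemma \ref{lem:phase}. In a suitable basis the two diagonal compressions of the generated algebra agree, and the familiar uniqueness argument for minimal Stinespring dilations \cite{Sti} then supplies a central unitary that encodes $T$.

In the appendix, we prove the auxiliary theorem (see Theorem \ref{thm:pair}). The first half of the proof of Lemma \ref{lem:corner} adapts an argument from \cite[Lemma A.3]{CWY}. The treatment of two homomorphisms uses the Leibniz rule in the manner of Posner \cite{Pos} and of Bre\v{s}ar's work on commuting maps \cite{Bre}.

\section{The general form of $\Rb$-linear unital unitary preservers}

Throughout, $\Cla=\Clc^{**}$ is the enveloping von Neumann algebra of $\Clc$. An $\Rb$-linear unitary preserver is bounded, since a self-adjoint contraction is the mean of two unitaries.

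\begin{rem}\label{rem:ext}
A bounded $\Rb$-linear map $\Clc_{\sa}\to\Clb(\CH)$ has a unique ultraweakly continuous $\Cb$-linear extension to $\Cla$, which we denote by the same letter. A homogeneous polynomial identity among such maps, such as $\psi(H)^*\psi(H)=\alpha(H^2)$ or $[\psi_1(H^2),\psi_2(H)]=0$, passes from $\Clc_{\sa}$ to $\Cla_{\sa}$. Indeed, its full polarization is ultraweakly continuous in each variable separately, so the variables can be extended one at a time.
\end{rem}

\begin{thm}\label{thm:structure}
A unital $\Rb$-linear map $\varphi:\Clc\to\Clb(\CH)$ preserves unitaries if and only if
\begin{align}\label{equ:form}
 \varphi(H+iK)=\psi_1(H)+iJ\psi_2(K),\qquad \psi_j=\alpha+i\beta_j,
\end{align}
for a self-adjoint unitary $J$ and $\Rb$-linear maps $\alpha,\beta_1,\beta_2:\Clc_{\sa}\to\Clb(\CH)_{\sa}$ such that, for $j=1,2$ and $H,K\in\Clc_{\sa}$,
\begin{enumerate}
 \item[I.] $\psi_j(I)=I$;
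 \item[II.] $J\psi_j(H)J=\psi_j(H)^*$ and $\psi_j(H)^*\psi_j(H)=\psi_j(H)\psi_j(H)^*=\alpha(H^2)$;
 \item[III.] $[\psi_1(H),\psi_2(K)]=0$ whenever $HK=KH$.
\end{enumerate}
In this case (II) and (III) also hold on $\Cla_{\sa}$.
\end{thm}

By Fuglede's theorem, these are the conditions of \cite[Theorem 2.6]{CWY} with real and imaginary parts combined.

\begin{proof}
Let $\varphi$ preserve unitaries. Put $J=-i\varphi(iI)$, $\psi_1(H)=\varphi(H)$, $\psi_2(H)=-iJ^*\varphi(iH)$ and $\alpha(H)=\re\psi_1(H)$. Then $J$ is unitary and (I) holds. We have $\varphi(e^{itH})=C_t+iJS_t$, where $C_t=\psi_1(\cos tH)$ and $S_t=\psi_2(\sin tH)$. The parts of the equation $\varphi(e^{itH})^*\varphi(e^{itH})=I$ that are even and odd in $t$ read
\begin{align}\label{equ:even_odd}
 C_t^*C_t+S_t^*S_t=I,\qquad C_t^*JS_t=S_t^*J^*C_t.
\end{align}
The coefficients of $t^2$ and $t$, respectively, give
\begin{align*}
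 \psi_2(H)^*\psi_2(H)=\alpha(H^2),\qquad J\psi_2(H)=\psi_2(H)^*J^*.
\end{align*}
Replacing $H$ by $H+I$ in the first identity shows that $\re\psi_2(H)=\alpha(H)$. Taking $H=I$ in the second shows that $J=J^*$. Conjugating the first by $J$ now completes (II) for $j=2$. The unital preserver $A\mapsto-iJ\varphi(iA)$ has the same $J$ and has $\psi_1,\psi_2$ interchanged, so (II) holds for $j=1$ too.

Let $\Gamma(H,K)=[\psi_1(H),\psi_2(K)]$, which vanishes if $H$ or $K$ is $I$. By (II), the second equation in \eqref{equ:even_odd} says that $[C_t,S_t]=0$. The coefficient of $t^3$ gives $\Gamma(H^2,H)=0$, and replacing $H$ by $H+I$ gives $\Gamma(H,H)=0$. By Remark \ref{rem:ext}, these identities and (II) hold on $\Cla_{\sa}$. In particular, $\Gamma$ is antisymmetric. For orthogonal projections $P,Q\in\Cla$, the choice $H=P-Q$ yields
\begin{align*}
 0=\Gamma(P+Q,P-Q)=-2\Gamma(P,Q).
\end{align*}
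Two commuting elements of $\Cla_{\sa}$ can be approximated in norm by real combinations of one finite family of orthogonal projections. This proves (III) on $\Cla_{\sa}$.

Conversely, assume (I)--(III) and let $H+iK$ be unitary, so that $HK=KH$ and $H^2+K^2=I$. Then $C=\psi_1(H)$ and $S=\psi_2(K)$ are commuting normal operators with $C^*C+S^*S=I$. For $X=C+iJS$, condition (II) and Fuglede's theorem give $X^*X=I+iJ[C,S]=I$ and $XX^*=I+iJ[S,C^*]=I$.
\end{proof}

If $\beta_1=\beta_2=0$, then $\alpha$ is a Jordan $*$-homomorphism, and $\varphi(A)$ equals $\alpha(A)$ on $\ker(J-I)$ and $\alpha(A^*)$ on $\ker(J+I)$. Following \cite{CWY}, such a preserver is of \textbf{pure Jordan type}. A preserver is \textbf{purely non-Jordan} if it has no non-zero direct summand of this type, that is, if no non-zero projection in $\varphi(\Clc)'$ annihilates the ranges of $\beta_1$ and $\beta_2$. It is \textbf{binary} if, in addition, $\beta_1=\beta_2$.

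\section{Classification of binary unitary preservers}

In this section, $\Clc$ has no two-dimensional irreducible representation and $\varphi$ is binary. We write $\psi=\alpha+i\beta$ for $\psi_1=\psi_2$, and $\Clw$ for the von Neumann algebra generated by $\alpha(\Clc_{\sa})$ and $\beta(\Clc_{\sa})$. By ultraweak continuity, $\psi(\Cla)\subseteq\Clw$.

The algebra $\Cla$ has no summand of type $\mathrm{I}_2$. Otherwise $\Clc$ would map onto a weakly dense, hence non-commutative, $*$-subalgebra of some $C(\Omega,M_2(\Cb))$, and evaluation at a suitable point would be irreducible.

The two results that we quote are the following.
\begin{itemize}
 \item \cite[Theorem A]{BW}: Let $\Clm$ be a von Neumann algebra with no summand of type $\mathrm{I}_2$. Every bounded map from the projections of $\Clm$ to a Banach space that is additive on orthogonal pairs extends to a bounded linear map on $\Clm$.
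 \item \cite[Theorem 3.3]{Sto}: Let $\phi$ be a unital Jordan $*$-homomorphism from a C$^*$-algebra into $\Clb(\CH)$. The von Neumann algebra generated by its range has a central projection $Z$ such that $Z\phi$ is a homomorphism and $(I-Z)\phi$ is an anti-homomorphism.
\end{itemize}

Call two $\Cb$-linear maps $\phi,L:\Clm\to\Clb(\CH)$ \textbf{compatible} if $[\phi(H),L(H)]=0$ for every $H\in\Clm_{\sa}$. By polarization, the same then holds for every element of $\Clm$. The next theorem is independent of preservers and is proved in the appendix.

\begin{thm}\label{thm:pair}
Let $\Clm$ be a von Neumann algebra with no summand of type $\mathrm{I}_2$.
\begin{enumerate}
 \item For every unital Jordan $*$-homomorphism $\phi:\Clm\to\Clb(\CH)$, the projection $Z$ in St{\o}rmer's theorem can be chosen to commute with the range of every linear map compatible with $\phi$.
 \item Let $\phi_1,\phi_2:\Clm\to\Clb(\CH)$ be compatible unital Jordan $*$-homomorphisms. The von Neumann algebra generated by their ranges has a central projection $P$ such that
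 \begin{align*}
  P\phi_1(A)=P\phi_2(A),\qquad (I-P)[\phi_1(A),\phi_2(B)]=0,\qquad \forall A,B\in\Clm.
 \end{align*}
\end{enumerate}
\end{thm}

That $\varphi$ is purely non-Jordan enters only through the following cancellation rule.

\begin{lem}\label{lem:cancel}
If $R\in\Clw'$ and $R\beta(H)=0$ for all $H\in\Clc_{\sa}$, then $R=0$.
\end{lem}

\begin{proof}
The operator $R$ vanishes on the closed span $\CK$ of $\Clw\beta(\Clc_{\sa})\CH$. Since $J$ commutes with each $\alpha(H)$ and anticommutes with each $\beta(H)$, the space $\CK$ reduces $J$ as well as $\Clw$. The projection onto $\CK^\perp$ therefore lies in $\varphi(\Clc)'$ and annihilates the range of $\beta$. Hence it is zero.
\end{proof}

The formulas to be proved say that $\psi=\frac12(\phi_1+\phi_2)+\frac12V(\phi_1-\phi_2)$ for a central unitary $V$. The next lemma finds the first summand, and the one after it finds $V^2$.

\begin{lem}\label{lem:dilation}
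There is a bounded $*$-preserving linear map $\sigma:\Cla\to\Clw$ such that, with $\tau=\psi-\sigma$, the formula
\begin{align*}
 \Pi(H)=\begin{pmatrix}\sigma(H)&\tau(H)\\ \tau(H)^*&\sigma(H)\end{pmatrix},\qquad H\in\Cla_{\sa},
\end{align*}
defines a unital Jordan $*$-homomorphism of $\Cla$. For each $H\in\Cla_{\sa}$, the operators $\sigma(H)$, $\tau(H)$ and $\tau(H)^*$ commute with one another.
\end{lem}

\begin{proof}
Let $P_1,\dots,P_n\in\Cla$ be orthogonal projections with sum $I$. By Theorem \ref{thm:structure}, the $\psi(P_k)$ are commuting normal operators, so they generate an abelian von Neumann algebra. By (I) and the polarization of (II), each point $(z_1,\dots,z_n)$ of their joint spectrum satisfies
\begin{align}\label{equ:plane}
 z_1+\dots+z_n=1,\qquad \re(\bar z_kz_l)=\delta_{kl}\re z_k.
\end{align}
Thus the $z_k$ are mutually orthogonal vectors in the plane, and they lie on the circle $|z-\frac12|=\frac12$.

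Define $h(0)=0$, $h(1)=1$, and $h(z)=\frac12$ for all other $z$. For $n=3$, Equation \eqref{equ:plane} implies that $h(z_1+z_2)=h(z_1)+h(z_2)$. This is clear if $z_1$ or $z_2$ is zero. Otherwise $z_3=0$ and $z_1+z_2=1$, so the equation reads $1=\frac12+\frac12$. By the Borel functional calculus, $P\mapsto h(\psi(P))$ is additive on orthogonal pairs. The Bunce--Wright theorem extends it to a bounded linear map $\sigma:\Cla\to\Clw$, which preserves adjoints because $h$ is real.

If $H$ is a real combination of $P_1,\dots,P_n$, then $\sigma(H)$ and $\tau(H)$ lie in the abelian von Neumann algebra above. The last assertion follows by norm continuity. For $|z-\frac12|=\frac12$, the matrix
\begin{align*}
 \begin{pmatrix}h(z)&z-h(z)\\ \bar z-h(z)&h(z)\end{pmatrix}
\end{align*}
is a projection, and it is the identity when $z=1$. So $\Pi$ is unital and sends projections to projections. Being additive, it preserves their orthogonality. Hence $\Pi(H^2)=\Pi(H)^2$ when $H$ has finite spectrum, and for all $H\in\Cla_{\sa}$ by continuity.
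\end{proof}

\begin{lem}\label{lem:phase}
There is a unitary $U$ in the center of $\Clw$ such that $\tau(H)=U\tau(H)^*$ for all $H\in\Cla_{\sa}$.
\end{lem}

\begin{proof}
In this proof, $\sigma$, $\tau$ and $\tau^*$ stand for $\sigma(H)$, $\tau(H)$ and $\tau(H)^*$, with $H\in\Cla_{\sa}$ arbitrary. The normal operator $\tau$ has the same closed range as $\tau^*$, and $\tau-\tau^*=2i\beta(H)$. By Lemma \ref{lem:cancel}, an element $R\in\Clw'$ is therefore zero if $R\tau=0$ for all $H$, or if $R\tau^*=0$ for all $H$. We refer to this as cancellation.

Let $Z=(Z_{kl})$ be the projection that Theorem \ref{thm:pair}(1) provides for $\Pi$. The map $\diag(\psi,\psi)$ is compatible with $\Pi$, so all $Z_{kl}$ lie in $\Clw'$. Comparing the first rows of $Z\Pi(H)=\Pi(H)Z$ gives
\begin{align*}
 Z_{12}\tau^*=Z_{21}\tau,\qquad (Z_{11}-Z_{22})\tau=0.
\end{align*}
By cancellation, $Z_{11}=Z_{22}$. Hence the diagonal entries $Z_{11}\sigma+Z_{12}\tau^*$ and $Z_{21}\tau+Z_{22}\sigma$ of $Z\Pi(H)$ are equal. Now
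\begin{align*}
 \Cln=Z\Pi(\Cla)+(I-Z)\Pi(\Cla)
\end{align*}
is a unital $*$-algebra containing $\Pi(\Cla)$, and we have shown that \emph{every element of $\Cln$ has equal diagonal entries}.

Apply this to $N_2^*N_1$, where $N_1,N_2\in\Cln$. For $\xi,\eta\in\CH$, we get
\begin{align*}
 \langle N_1(\xi\oplus0),N_2(\eta\oplus0)\rangle=\langle N_1(0\oplus\xi),N_2(0\oplus\eta)\rangle.
\end{align*}
Thus $N(\xi\oplus0)\mapsto N(0\oplus\xi)$ defines an isometry on the closed span of $\Cln(\CH\oplus0)$. Extended by zero, it is a contraction $Y\in\Cln'$ with $Y(\xi\oplus0)=0\oplus\xi$. The second row of $Y$ begins with $I$ and has norm at most one, so
\begin{align*}
 Y=\begin{pmatrix}0&U\\ I&0\end{pmatrix}
\end{align*}
for some $U\in\Clb(\CH)$. The equation $Y\Pi(H)=\Pi(H)Y$ becomes
\begin{align*}
 \begin{pmatrix}U\tau^*&U\sigma\\ \sigma&\tau\end{pmatrix}=\begin{pmatrix}\tau&\sigma U\\ \sigma&\tau^*U\end{pmatrix}.
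\end{align*}
So $\tau=U\tau^*$, and $U$ commutes with $\sigma$ and $\tau^*$, hence with $\tau$. Therefore $U\in\Clw'$.

Taking adjoints gives $\tau^*=U^*\tau$, so that $(I-UU^*)\tau=0$ and $(I-U^*U)\tau^*=0$. For $R\in\Clw'$ we also have $[R,U]\tau^*=R\tau-\tau R=0$. By cancellation, $U$ is unitary and belongs to $\Clw''=\Clw$.
\end{proof}

We can now prove the theorem of Cui, Wu and Yuan.

\begin{thm}\label{thm:main}
Let $\Clc$ be a unital C$^*$-algebra with no two-dimensional irreducible representation. Let $\varphi:\Clc\to\Clb(\CH)$ be a purely non-Jordan unital $\Rb$-linear unitary preserver whose decomposition \eqref{equ:form} has $\beta_1=\beta_2=\beta$, and let $\Clw$ be the von Neumann algebra generated by the ranges of $\alpha$ and $\beta$. There is exactly one triple $(T,\phi_1,\phi_2)$ such that
\begin{enumerate}
 \item $T\in\Clw'$ is a positive contraction with $\supp T(I-T)=I$;
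 \item $\phi_1,\phi_2:\Clc\to\Clw$ are unital Jordan $*$-homomorphisms whose ranges commute with each other;
 \item for all $H\in\Clc_{\sa}$,
 \begin{align*}
  \alpha(H)&=T\phi_1(H)+(I-T)\phi_2(H),\\
  \beta(H)&=\sqrt{T(I-T)}\,\bigl(\phi_1(H)-\phi_2(H)\bigr).
 \end{align*}
\end{enumerate}
Moreover, $T$ is central in $\Clw$, $JTJ=I-T$, and $J\phi_1(\cdot)J=\phi_2$.
\end{thm}

\begin{proof}
Let $U$ be as in Lemma \ref{lem:phase}, and let $V$ be a Borel square root of $U$ with $\im V\geq0$. Then $V$ is a central unitary of $\Clw$, and $\rho(H)=V^*\tau(H)$ is self-adjoint for $H\in\Cla_{\sa}$. Conjugation by $\diag(I,V)$ carries $\Pi$ to $\left(\begin{smallmatrix}\sigma&\rho\\ \rho&\sigma\end{smallmatrix}\right)$, which is unitarily equivalent to $\diag(\sigma+\rho,\sigma-\rho)$. Hence
\begin{align*}
 \phi_1=\sigma+\rho,\qquad \phi_2=\sigma-\rho
\end{align*}
are unital Jordan $*$-homomorphisms from $\Cla$ to $\Clw$. They are compatible by Lemma \ref{lem:dilation}. From $\psi=\sigma+V\rho$ we obtain
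\begin{align*}
 \alpha=\sigma+(\re V)\rho,\qquad \beta=(\im V)\rho.
\end{align*}
This is (3) for the central element $T=\frac12(I+\re V)$, since $\sqrt{T(I-T)}=\frac12\im V$.

The kernel projection of $\im V$ lies in $\Clw'$ and annihilates the range of $\beta$. It vanishes by Lemma \ref{lem:cancel}, which proves (1). Let $P\in\Clw$ be the projection given by Theorem \ref{thm:pair}(2). It commutes with $V$ and with the ranges of $\sigma$ and $\rho$, so $P\in\Clw'$. Also $P\rho=0$, so $P\beta=0$. By Lemma \ref{lem:cancel} again, $P=0$. Restricting $\phi_1$ and $\phi_2$ to $\Clc$ gives (2).

For uniqueness, let $(T',\phi_1',\phi_2')$ be any triple satisfying (1)--(3). Put $S=\sqrt{T(I-T)}$ and $S'=\sqrt{T'(I-T')}$. For $H\in\Clc_{\sa}$, the operators $T'$, $\phi_1'(H)$ and $\phi_2'(H)$ commute, and (3) gives
\begin{align*}
 S'\bigl(\beta(H^2)-2\alpha(H)\beta(H)\bigr)=(I-2T')\beta(H)^2.
\end{align*}
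The same identity holds for $T$ and $S$. Since $T$ is central in $\Clw$, it commutes with $T'$. It follows that
\begin{align*}
 R=S(I-2T')-S'(I-2T)\in\Clw'
\end{align*}
annihilates $\beta(H)^2$, and hence $\beta(H)$. By Lemma \ref{lem:cancel}, $R=0$. By (1), the joint spectral measure of $T$ and $T'$ is concentrated on $(0,1)^2$, and $t\mapsto(1-2t)/\sqrt{t(1-t)}$ is injective on $(0,1)$. Thus $T'=T$. As $S$ is injective, (3) now determines $\phi_1'-\phi_2'$, and then $\phi_2'=\alpha-T(\phi_1'-\phi_2')$. So $\phi_j'=\phi_j$ for $j=1,2$.

Finally, $J\alpha(\cdot)J=\alpha$ and $J\beta(\cdot)J=-\beta$. Hence $J\Clw J=\Clw$, and the triple $(I-JTJ,\,J\phi_2(\cdot)J,\,J\phi_1(\cdot)J)$ also satisfies (1)--(3). Uniqueness gives the last two identities.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:pair}}

Let $\Clm$ be a von Neumann algebra with no summand of type $\mathrm{I}_2$, and let $E$ be the central projection of its type $\mathrm{I}_1$ summand. By a \textbf{frame} we mean three idempotents $E_1,E_2,E_3\in\Clm$ with sum $I-E$ such that, whenever $k\neq l$, we have $E_kE_l=0$ and $E_k$ is a finite sum of products $XY$ with $X\in E_k\Clm E_l$ and $Y\in E_l\Clm E_k$. Conjugating a frame by an invertible element gives a frame.

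Frames exist, by the following standard facts \cite[Chapter 6]{KR}. In a summand of type $\mathrm{I}_n$ with $3\leq n<\infty$, the identity is a sum of $n$ equivalent projections, which we divide into three groups as evenly as possible. In the part of $\Clm$ with no finite type I summand, the identity is a sum of three equivalent projections. Adding over the summands, we obtain orthogonal projections $E_1,E_2,E_3$ with sum $I-E$, where each $E_k$ is a sum of two projections subequivalent to $E_l$. They form a frame.

\begin{lem}\label{lem:corner}
Let $\pi:\Clm\to\Clb(\CH_1)$ be a unital homomorphism with $\pi(E)=0$, and let $\pi':\Clm\to\Clb(\CH_2)$ be an anti-homomorphism. If a linear map $L:\Clm\to\Clb(\CH_2,\CH_1)$ satisfies $\pi(A)L(A)=L(A)\pi'(A)$ for all $A\in\Clm$, then $L=0$.
\end{lem}

\begin{proof}
Write $\delta_A(R)=\pi(A)R-R\pi'(A)$. The hypothesis is $\delta_AL(A)=0$, and it polarizes to
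\begin{align}\label{equ:skew}
 \delta_AL(B)=-\delta_BL(A).
\end{align}
We make two observations.

(a) \emph{If $A$ commutes with an idempotent $F$, then $\delta_AL(F)=0$.} Indeed, $\delta_F^3=\delta_F$ and $\delta_F\delta_A=\delta_A\delta_F$, so \eqref{equ:skew} gives
\begin{align*}
 \delta_AL(F)=-\delta_F^3L(A)=\delta_F^2\delta_AL(F)=\delta_A\delta_F^2L(F)=0.
\end{align*}

(b) \emph{Fix a frame and $k\neq l$. If $\delta_AR=0$ for $A=E_k$ and for all $A\in E_k\Clm E_l\cup E_l\Clm E_k$, then $\pi(E_k)R=0$.} Indeed, for $X\in E_k\Clm E_l$ and $Y\in E_l\Clm E_k$,
\begin{align*}
 \pi(XY)R=\pi(E_k)\pi(X)\pi(Y)R=R\pi'(E_k)\pi'(X)\pi'(Y)=R\pi'(YXE_k)=0,
\end{align*}
and $E_k$ is a sum of such products $XY$.

Let $\{k,l,m\}=\{1,2,3\}$. By (a), we may apply (b) to $R=L(E_m)$ and to $R=L(I-E)$. Thus $\pi(E_k)L(E_m)=0$ for all $m\neq k$, and $\pi(E_k)L(E_1+E_2+E_3)=0$. By subtraction, $\pi(E_k)L(E_k)=0$ as well. Since $\sum_k\pi(E_k)=I$, the map $L$ vanishes on every member of every frame.

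For $X\in E_k\Clm E_l$ with $k\neq l$, the idempotent $E_k+X=(I+X)^{-1}E_k(I+X)$ belongs to a frame. Hence $L(X)=0$. By \eqref{equ:skew}, for any $B\in\Clm$ the operator $R=L(B)$ satisfies the hypothesis of (b) for all $k\neq l$. Therefore $L(B)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:pair}}]
(1) Let $Z$ be given by St{\o}rmer's theorem. The projection $\phi(E)$ is central in $\phi(\Clm)''$. The map $A\mapsto\phi(E)\phi(A)=\phi(EA)$ has commutative range, so it is both a homomorphism and an anti-homomorphism. Replacing $Z$ by $Z\phi(I-E)$, we may thus assume that
\begin{align}\label{equ:normalize}
 Z\phi(E)=0.
\end{align}
Let $L$ be compatible with $\phi$. Lemma \ref{lem:corner}, applied to $Z\phi$, $(I-Z)\phi$ and the corner $ZL(\cdot)(I-Z)$, shows that this corner vanishes. The map $A\mapsto L(A^*)^*$ is also compatible with $\phi$, so the opposite corner vanishes too. Hence $Z$ commutes with $L(\Clm)$.

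(2) Choose $Z_1,Z_2$ for $\phi_1,\phi_2$ as in the proof of (1). By (1), both are central in the von Neumann algebra generated by the two ranges. We may therefore work separately under the four products of $Z_1$ or $I-Z_1$ with $Z_2$ or $I-Z_2$. After interchanging $\phi_1$ and $\phi_2$, or passing to $\Clm^{\mathrm{op}}$, two cases remain. In both, $\phi_1$ is a homomorphism. Either $\phi_2$ is a homomorphism, or $\phi_2$ is an anti-homomorphism and, by \eqref{equ:normalize}, $\phi_1(E)=0$.

By polarized compatibility, we can define
\begin{align*}
 D(A,B)=[\phi_1(A),\phi_2(B)]=[\phi_2(A),\phi_1(B)].
\end{align*}
Expanding $D(BA,B)$ with each of these two expressions gives
\begin{align*}
 \phi_1(B)D(A,B)=
 \begin{cases}
  \phi_2(B)D(A,B)&\text{if $\phi_2$ is a homomorphism},\\
  D(A,B)\phi_2(B)&\text{if $\phi_2$ is an anti-homomorphism}.
 \end{cases}
\end{align*}
In the second case, Lemma \ref{lem:corner} applied to $L=D(A,\cdot)$ gives $D=0$, and we take $P=0$.

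In the first case, put $\Delta=\phi_1-\phi_2$, so that $\Delta(B)D(A,B)=0$. For $H\in\Clm_{\sa}$, let $\CK_H$ be the closed span of the ranges of all $D(A,H)$, $A\in\Clm$. The Leibniz rule
\begin{align*}
 \phi_j(B)D(A,H)=D(BA,H)-D(B,H)\phi_j(A),\qquad j=1,2,
\end{align*}
shows that $\CK_H$ is invariant under both ranges. The self-adjoint operator $\Delta(H)$ vanishes on $\CK_H$, so its range lies in $\CK_H^\perp$. Polarizing $\Delta(B)D(A,B)=0$ gives
\begin{align*}
 \Delta(B)D(A,H)=-\Delta(H)D(A,B).
\end{align*}
The left side has range in $\CK_H$ and the right side has range in $\CK_H^\perp$, so both are zero. Let $P$ be the projection onto the closed span of all $\CK_H$. It is a supremum of range projections of elements of the generated von Neumann algebra, and its range is invariant, so it is central in that algebra. We have $\Delta(B)P=0$ and $(I-P)D(A,B)=0$ for all $A,B\in\Clm$, as required.
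\end{proof}

\begin{rem}
By Remark \ref{rem:ext}, Theorem \ref{thm:pair}(2) also holds on any unital C$^*$-algebra without two-dimensional irreducible representations. This recovers \cite[Theorem 5.3]{CWY}.
\end{rem}

\end{document}
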